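\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\be}{{\bm e}}
\newcommand{\bX}{{\bm X}}
\newcommand{\bY}{{\bm Y}}
\newcommand{\bb}{{\bm\beta}}
\newcommand{\Sn}{\mathsf{S}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks
\begin{document}
\title[Sharp $L^p$ inequalities for solenoidal fields]{Sharp $L^p$ Uncertainty Principle and Sobolev inequalities for solenoidal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find the best constants in two non-quadratic inequalities for solenoidal fields. Derivatives are measured by the rate of strain $\Sn\bu$, normalized so that $\|\Sn\bu\|_2=\|\nabla\bu\|_2$. The first is an $L^p$ form of Maz'ya's uncertainty principle problem. For $N\ge2$ and $1<p\le\sqrt{2N/(N-1)}$ we prove
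\[
\Big(\int_{\R^N}|\Sn\bu|^pdx\Big)^{1/p}\Big(\int_{\R^N}|\bx|^{p'}|\bu|^pdx\Big)^{1/p'}\ge\frac{N+p}{p}\int_{\R^N}|\bu|^pdx,
\]
with equality for toroidal fields. This constant is valid in all dimensions if and only if $p\le\sqrt2$. The second is the Sobolev--Korn inequality in the plane. For $1\le p\le4/3$ its best constant is $\sqrt{2/(2-p)}$ times that of Aubin and Talenti, and it is attained by explicit vortices. Both results have sharp counterparts for curl-free fields in every dimension. All extremals are determined when $p$ is interior to these ranges.
\end{abstract}
\subjclass[2020]{26D10 (Primary); 35A23, 46E35, 49Q22, 76A05 (Secondary)}
\keywords{Uncertainty Principle inequality, Sobolev--Korn inequality, Solenoidal, Curl-free, Best constant, Optimal transport}
\maketitle

\section{Introduction}
A differential constraint on the test fields can raise the best constant of a functional inequality. For inequalities of Hardy and Heisenberg type, this gain has been computed in the Hilbert space setting by orthogonal expansions. Here we compute it for $L^p$ norms, where such expansions are not available.

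\subsection{Basic notations}
Let $N\ge2$. Bold letters stand for vectors of $\R^N$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, and put $p'=p/(p-1)$ and $p^*=Np/(N-p)$. For matrices we set $A\cdot B=\sum A_{jk}B_{jk}$, $|A|^2=A\cdot A$ and $(\dv A)_j=\sum_k\partial_kA_{jk}$. Also ${\bm a}\odot{\bm b}=\frac12({\bm a}\otimes{\bm b}+{\bm b}\otimes{\bm a})$. Integrals without a domain are taken over $\R^N$.

For a real vector field $\bu$ we put $\nabla\bu=(\partial_ku_j)_{j,k}$ and
\[
E\bu=\tfrac12\big(\nabla\bu+(\nabla\bu)^{\mathsf T}\big)-\tfrac1N(\dv\bu)I .
\]
The field is \emph{solenoidal} if $\dv\bu=0$, and \emph{curl-free} if $\nabla\bu$ is symmetric. A solenoidal field with $\bx\cdot\bu=0$ is \emph{toroidal}. We define the \emph{rate of strain} $\Sn\bu=\kappa E\bu$ and an exponent $q_N$ by
\begin{equation}\label{table}
\begin{array}{lll}
\text{solenoidal case:}&\kappa=\sqrt2,&q_N=\sqrt{2N/(N-1)},\\[3pt]
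\text{curl-free case:}&\kappa=\sqrt{N/(N-1)},&q_N=\sqrt{2N(N-1)}-N+2 .
\end{array}
\end{equation}
In both cases the Fourier transform gives $\|\Sn\bu\|_2=\|\nabla\bu\|_2$. For solenoidal fields, $|\Sn\bu|$ is the shear rate of fluid mechanics and $\int|\Sn\bu|^pdx$ is the dissipation of a power-law fluid. The range $1<p<2$ describes shear-thinning fluids, and $p=1$ describes plastic ones.

\subsection{Motivation and related known results}
Costin and Maz'ya \cite{CM} found the best constant in Hardy's inequality for axisymmetric solenoidal fields. Maz'ya \cite[Section~3.9]{Maz} then raised the corresponding question for the uncertainty principle. Its $L^2$ version was answered by Cazacu, Flynn and Lam \cite{CFL} for $N=2$, and by Hamamoto \cite{Ham} for $N\ge3$. The result is that solenoidal fields satisfy
\begin{equation}\label{Ham}
\|\nabla\bu\|_2\,\big\||\bx|\bu\big\|_2\ge\tfrac12\Big(\sqrt{(N-2)^2+8}+2\Big)\|\bu\|_2^2\qquad(N\ge3),
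\end{equation}
and the same inequality with the constant $2$ if $N=2$. These constants are sharp. For curl-free fields the best constant is $(N+2)/2$, see \cite{CFL}. Stability, weighted and higher order versions were obtained in \cite{D1,D2,DN2}, again for $L^2$ norms. Some nonlinear versions for gradients of radial functions appear in \cite{DN1}.

For scalar functions the theory is not confined to $L^2$. The inequality
\[
\|\nabla f\|_p\,\big\||\bx||f|^{q-1}\big\|_{p'}\ge\frac Nq\int|f|^qdx
\]
is sharp for subcritical $q$; see \cite{Xia}. The best constant in the Sobolev inequality $\|\nabla f\|_p\ge S_{N,p}\|f\|_{p^*}$ is due to Aubin \cite{Aub} and Talenti \cite{Tal}. It equals
\[
S_{N,p}=\sqrt\pi\,N^{\frac1p}\Big(\frac{N-p}{p-1}\Big)^{\frac1{p'}}\bigg(\frac{\Gamma(\frac Np)\Gamma(1+N-\frac Np)}{\Gamma(N)\Gamma(1+\frac N2)}\bigg)^{\frac1N}\qquad(1<p<N),
\]
and $S_{N,1}=N|\mathbb B|^{1/N}$, where $\mathbb B$ is the unit ball. It is natural to ask for the constrained analogues
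\begin{gather}
\|\Sn\bu\|_p\Big(\int|\bx|^{p'}|\bu|^pdx\Big)^{1/p'}\ge C_{N,p}\int|\bu|^pdx,\label{UP}\\
\|\Sn\bu\|_p\ge K_{N,p}\|\bu\|_{p^*}.\label{SK}
\end{gather}
For $p=2$, \eqref{UP} is the inequality of \cite{CFL,Ham}. Inequality \eqref{SK} is the Sobolev--Korn inequality, which for $p=1$ goes back to Strauss \cite{Str}.

\medskip\noindent
{\bf Problem.} {\it Find the best constants $C_{N,p}$ and $K_{N,p}$ for solenoidal fields and for curl-free fields.}

\medskip
To our knowledge, neither constant was known for solenoidal fields for any $p\ne2$. The closest sharp nonlinear results concern conformally invariant exponents. They are the curl--Sobolev inequality of Wang and Zhang \cite{WZ}, and the Dirac--Sobolev inequalities of Seo \cite{Seo} in dimensions $2$, $3$ and $4$. In the plane, \cite{Seo} gives the sharp inequality $\|\sqrt2E\bu\|_{4/3}\ge\pi\|\bu\|_4$ for \emph{unconstrained} fields.

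\subsection{Main results}
Test fields are always assumed to lie in $W^{1,p}_\loc(\R^N)^N$ and to make every integral in the inequality finite. A nonzero field giving equality is called \emph{extremal}.

\begin{theorem}\label{thm:UP}
Let $C_{N,p}$ be the best constant in \eqref{UP} for solenoidal fields.
\begin{enumerate}
\item[(i)] If $1<p\le\sqrt{2N/(N-1)}$, then
\[C_{N,p}=\frac{N+p}{p}.\]
It is attained by the toroidal fields
\begin{equation}\label{ext:tor}
\bu(\bx)=e^{-c|\bx|^{p'}}B\bx,\qquad c>0,\quad B^{\mathsf T}=-B\ne0 .
\end{equation}
There are no other extremals if $p<\sqrt{2N/(N-1)}$.
\item[(ii)] For every $p>1$,
\[
\limsup_{N\to\infty}\Big(C_{N,p}-\frac Np\Big)\le\frac{2-p}{p(p-1)} .
\]
Hence $C_{N,p}=(N+p)/p$ holds for all $N\ge2$ if and only if $p\le\sqrt2$.
\end{enumerate}
\end{theorem}

The range in (i) is $1<p\le2$ in the plane and $1<p\le\sqrt3$ in space. In this range the constraint acts like a change of dimension from $N$ to $N+p$. The situation differs from $p=2$, where toroidal fields are not extremal once $N\ge4$, by \cite{Ham}.

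In the plane we write $\bx^\perp=(-x_2,x_1)$.

\begin{theorem}\label{thm:plane}
Let $1\le p\le4/3$. Every solenoidal field on $\R^2$ satisfies
\begin{equation}\label{plane}
\|\Sn\bu\|_p\ge\sqrt{\frac2{2-p}}\;S_{2,p}\,\|\bu\|_{\frac{2p}{2-p}},
\end{equation}
and the constant is the best possible. For $p>1$ it is attained by the vortices
\[
\bu(\bx)=C\,(\bx-\bx_0)^\perp\Big(1+\lambda|\bx-\bx_0|^{\frac{2p}{(2-p)(p-1)}}\Big)^{-\frac{2-p}{p}},
\]
where $C\neq0$, $\lambda>0$ and $\bx_0\in\R^2$. There are no other extremals if $1<p<4/3$. For $p=1$ the inequality extends to solenoidal $\bu\in L^2$ such that $E\bu$ is a finite measure. Equality then holds for a rigidly rotating disk surrounded by fluid at rest.
\end{theorem}

At the two endpoints, \eqref{plane} reads
\[
\|E\bu\|_1\ge2\sqrt\pi\,\|\bu\|_2\qquad\text{and}\qquad\|\Sn\bu\|_{4/3}\ge\sqrt3\,\pi\|\bu\|_4 .
\]
The first is an isoperimetric inequality for incompressible flows. The second shows that the constraint multiplies the constant of \cite{Seo} by exactly $\sqrt3$.

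Theorem \ref{thm:plane} is the case $N=2$ of part (ii) below, after a rotation of the field. Put
\[
p_N=N-\frac{N(N-1)}{1+\sqrt{2N(N-1)}} .
\]
Then $p_2=4/3$, $p_3=1.65\ldots$, and $p_N/N\to1-1/\sqrt2$ as $N\to\infty$.

\begin{theorem}\label{thm:cf}
For curl-free fields on $\R^N$ the following hold.
\begin{enumerate}
\item[(i)] If $1<p\le\sqrt{2N(N-1)}-N+2$, the best constant in \eqref{UP} is $(N+p)/p$. It is attained by $Ce^{-c|\bx|^{p'}}\bx$ with $C\ne0$ and $c>0$. There are no other extremals if the upper bound on $p$ is strict.
\item[(ii)] If $1\le p\le p_N$, the best constant in \eqref{SK} is
\[
K_{N,p}=\Big(\frac N{N-p}\Big)^{\frac{N-1}N}S_{N,p}.
\]
For $p>1$ it is attained by
\begin{equation}\label{ext:sob}
\bu(\bx)=C\,(\bx-\bx_0)\Big(1+\lambda|\bx-\bx_0|^{\frac{Np'}{N-p}}\Big)^{-\frac{N-p}p},
\end{equation}
where $C\ne0$, $\lambda>0$ and $\bx_0\in\R^N$. There are no other extremals if $1<p<p_N$.
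\end{enumerate}
\end{theorem}

\noindent{\it Remark.} Some restriction on $p$ is necessary in \eqref{SK} as well; see Proposition~\ref{prop:fail}. Section~\ref{sec:concl} lists the cases that remain open.

\subsection{Overview of this paper}
The proofs consist of the following parts.
\begin{itemize}
\item Section \ref{sec:A}. Construction of a nonnegative matrix field $A$, depending nonlinearly on $\bu$, whose divergence is controlled by $\Sn\bu$ alone.
\item Section \ref{sec:UP}. Testing $\dv A$ against $\bx$, which gives \eqref{UP}.
\item Section \ref{sec:pol}. A non-toroidal competitor in high dimensions.
\item Section \ref{sec:Sob}. Testing $\dv A$ against an optimal transport map, which gives \eqref{SK}.
\item Section \ref{sec:eq}. The equality case of \eqref{SK}.
\item Section \ref{sec:concl}. Conclusion.
\end{itemize}

Section \ref{sec:Sob} follows the transport proof of the Sobolev inequality by Cordero-Erausquin, Nazaret and Villani \cite{CNV}. The idea of pairing a nonnegative matrix field with the Hessian of a Brenier potential is due to Serre \cite{Ser}. Our contribution is the choice of $A$. It removes the uncontrolled part of $\nabla\bu$, and its anisotropy is exactly the one for which the transport argument loses nothing on the fields \eqref{ext:sob}.

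\section{Preliminary: a nonnegative matrix field}\label{sec:A}
\subsection{Definition and pointwise estimate}
Let $q\ge1$, and let $\bu$ be solenoidal or curl-free. Where $\bu\ne{\bm0}$ we put $\be=\bu/|\bu|$ and
\begin{equation}\label{defA}
A=|\bu|^q(I+q\Pi),\qquad
\Pi=\begin{cases}\be\otimes\be&\text{(solenoidal case)},\\[2pt]\dfrac{I-\be\otimes\be}{N-1}&\text{(curl-free case)}.\end{cases}
\end{equation}
Where $\bu={\bm0}$ we put $A=0$. In both cases $A$ is symmetric and nonnegative, and
\begin{equation}\label{trA}
\tr A=(N+q)|\bu|^q .
\end{equation}
We also split $(E\bu)\be=\alpha\be+\bb$ with $\bb\perp\be$.

\begin{lemma}\label{lem:key}
Let $1\le q\le q_N$, with $q_N$ as in \eqref{table}. Let $\Omega\subset\R^N$ be open, and let $\bu\in W^{1,1}_\loc(\Omega)^N$ be solenoidal or curl-free. Assume that $|\bu|^q$ and $|\bu|^{q-1}|\nabla\bu|$ are locally integrable in $\Omega$. Then $A\in W^{1,1}_\loc(\Omega)$, $\dv A={\bm0}$ a.e.\ on $\{\bu={\bm0}\}$, and
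\begin{equation}\label{key}
|\dv A|\le q\,|\bu|^{q-1}|\Sn\bu|\qquad\text{a.e.}
\end{equation}
Consider the following conditions at a point where $\bu\ne{\bm0}$:
\begin{align}
E\bu&=2\,\bb\odot\be,&\dv A&=2q|\bu|^{q-1}\bb&&\text{(solenoidal)},\label{eq:sol}\\
E\bu&=\tfrac{N\alpha}{N-1}\big(\be\otimes\be-\tfrac1NI\big),&\dv A&=\tfrac{qN}{N-1}|\bu|^{q-1}\alpha\be&&\text{(curl-free)}.\label{eq:cf}
\end{align}
In each line the first formula implies the second, and it implies equality in \eqref{key}. If $q<q_N$, equality in \eqref{key} conversely implies the first formula.
\end{lemma}

\begin{proof}
The map $\bu\mapsto A$ is locally Lipschitz and smooth off the origin, with derivative $O(|\bu|^{q-1})$. So $A$ is absolutely continuous on almost every line parallel to an axis, and its derivatives are locally integrable. They vanish a.e.\ on $\{A=0\}$. Elsewhere, with $G=\nabla\bu$, the chain rule gives
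\begin{align*}
\dv\big(|\bu|^qI\big)&=q|\bu|^{q-1}G^{\mathsf T}\be,\\
\dv\big(|\bu|^q\be\otimes\be\big)&=|\bu|^{q-1}\Big(G\be+\big((q-2)\,\be\cdot G\be+\tr G\big)\be\Big).
\end{align*}
The block of $E\bu$ on $\be^\perp$ has trace $-\alpha$. Denoting its trace-free part by $E''$, we get
\begin{equation}\label{Esplit}
|E\bu|^2=2|\bb|^2+\frac N{N-1}\alpha^2+|E''|^2 .
\end{equation}

In the solenoidal case $\tr G=0$ and $G+G^{\mathsf T}=2E\bu$. The antisymmetric part of $G$ therefore cancels, and
\[
\dv A=q|\bu|^{q-1}\big(2\bb+q\alpha\be\big).
\]
By \eqref{Esplit},
\[
|\Sn\bu|^2-|2\bb+q\alpha\be|^2=(q_N^2-q^2)\alpha^2+2|E''|^2 .
\]

In the curl-free case $G=E\bu+\tau I$ with $\tau=\frac1N\tr G$, so that $G^{\mathsf T}\be=G\be=(\alpha+\tau)\be+\bb$. This time $\tau$ cancels:
\begin{align*}
\dv A&=\frac{q|\bu|^{q-1}}{N-1}\Big((N+q-2)G\be-\big((q-2)(\alpha+\tau)+N\tau\big)\be\Big)\\
&=q|\bu|^{q-1}\,\frac{(N+q-2)\bb+N\alpha\be}{N-1}.
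\end{align*}
By \eqref{Esplit},
\[
|\Sn\bu|^2-\frac{|(N+q-2)\bb+N\alpha\be|^2}{(N-1)^2}=\frac{2N(N-1)-(N+q-2)^2}{(N-1)^2}|\bb|^2+\frac{N}{N-1}|E''|^2 .
\]
In both cases the right-hand side is nonnegative for $q\le q_N$. The statements on equality follow from these two identities.
\end{proof}

\subsection{Integration by parts}
For a convex function $\chi$, we denote by $D^2\chi$ its Alexandrov Hessian. This is the density of the absolutely continuous part of the distributional Hessian.

\begin{lemma}\label{lem:ibp}
Let $M\in L^{N/(N-1)}(\R^N)\cap W^{1,1}_\loc(\R^N)$ be a nonnegative symmetric matrix field with $\dv M\in L^1$.
\begin{enumerate}
\item[(a)] If ${\bm V}$ is a bounded $C^1$ field with $M\cdot\nabla{\bm V}\ge0$, then
\[\int M\cdot\nabla{\bm V}dx=-\int{\bm V}\cdot\dv M\,dx.\]
\item[(b)] If $\chi$ is convex and Lipschitz on $\R^N$, then
\[\int M\cdot D^2\chi\,dx\le-\int\nabla\chi\cdot\dv M\,dx.\]
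\end{enumerate}
\end{lemma}

\begin{proof}
Take a radially nonincreasing $\zeta\in C_c^\infty(\R^N)$ equal to $1$ on $\mathbb B$, and test $\dv M$ with $\zeta(\bx/k){\bm V}$. The term containing $\nabla\zeta$ is at most
\[\|{\bm V}\|_\infty\|\nabla\zeta\|_N\|M\|_{L^{N/(N-1)}(|\bx|\ge k)},\]
which tends to $0$ as $k\to\infty$. Monotone and dominated convergence give (a).

For (b), apply (a) to the gradients of the mollifications of $\chi$. These gradients are uniformly bounded and converge a.e.\ to $\nabla\chi$. The Hessians of the mollifications are nonnegative and converge a.e.\ to $D^2\chi$. Now use Fatou's lemma.
\end{proof}

\section{The Uncertainty Principle: evaluation of $C_{N,p}$}\label{sec:UP}
We prove a version with two exponents, of which \eqref{UP} is the case $q=p$. For $p=2$ it is an inequality for the usual Dirichlet integral.

\begin{theorem}\label{thm:pq}
Let $1<p<\infty$ and $1<q\le q_N$. Every solenoidal or curl-free field satisfies
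\begin{equation}\label{pq}
\|\Sn\bu\|_p\,\big\||\bx||\bu|^{q-1}\big\|_{p'}\ge\frac{N+q}q\int|\bu|^qdx .
\end{equation}
Assume $\frac1q>\frac1p-\frac1N$. Then the constant is attained in the curl-free case. In the solenoidal case it is attained if $q=p$, and also if $N$ is even.
\end{theorem}

\begin{proof}
{\it Step 1: the inequality.} By H\"older's inequality, Lemma \ref{lem:key} applies in $\Omega=\R^N\setminus\{{\bm0}\}$. Moreover $A$ and $|\bx||\dv A|$ belong to $L^1(\R^N)$. Choose $\zeta_k\in C_c^\infty(\Omega)$ such that $\zeta_k=1$ on $\{1/k\le|\bx|\le k\}$, with $\zeta_k$ and $|\bx||\nabla\zeta_k|$ uniformly bounded. Test $\dv A$ with $\zeta_k\bx$ and let $k\to\infty$. By \eqref{trA} and \eqref{key},
\begin{equation}\label{chain1}
\begin{aligned}
(N+q)\int|\bu|^qdx&=-\int\bx\cdot\dv A\,dx\le q\int|\bx||\bu|^{q-1}|\Sn\bu|\,dx\\
&\le q\,\|\Sn\bu\|_p\big\||\bx||\bu|^{q-1}\big\|_{p'} .
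\end{aligned}
\end{equation}

{\it Step 2: attainability.} Let $v=v(r)\ge0$ be nonincreasing in $r=|\bx|$, and let $B$ be antisymmetric.

The field $\bu=vB\bx$ is toroidal and has $E\bu=(v'/r)\,\bx\odot B\bx$. So \eqref{eq:sol} holds, with $\bb$ a nonpositive multiple of $\bx$, and $|\Sn\bu|=|v'||B\bx|$.

The field $\bu=v\bx$ is curl-free and has $E\bu=rv'(\be\otimes\be-\frac1NI)$. So \eqref{eq:cf} holds with $\alpha\le0$, and $|\Sn\bu|=r|v'|$.

For both fields the first inequality in \eqref{chain1} is an equality. The second is an equality when $|\Sn\bu|^p$ is proportional to $(r|\bu|^{q-1})^{p'}$. If $q=p$, this holds for $v=e^{-cr^{p'}}$ and every $B$. If $q\ne p$, it holds for
\[
v=\big(1+r^{\frac q{p-1}}\big)^{-\frac{p-1}{q-p}}\quad(q>p),\qquad v=\big(1-r^{\frac q{p-1}}\big)_+^{\frac{p-1}{p-q}}\quad(q<p),
\]
provided that, in the solenoidal case, $|B\bx|=|\bx|$. Such an antisymmetric $B$ exists when $N$ is even. For $q>p$ all three integrands are $O(r^{-pq/(q-p)})$ at infinity, and $pq/(q-p)>N$ by assumption.
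\end{proof}

\begin{prop}\label{prop:uniq}
Let $1<q=p<q_N$. Every extremal of \eqref{pq} is of the form \eqref{ext:tor} in the solenoidal case, and of the form $Ce^{-c|\bx|^{p'}}\bx$ in the curl-free case.
\end{prop}

\begin{proof}
Equality in \eqref{chain1} gives $|\Sn\bu|=c\,r^{p'-1}|\bu|$ for some $c>0$. It also gives, a.e.\ on $\{\bu\ne{\bm0}\}$, equality in \eqref{key} and that $\dv A$ is a negative multiple of $\bx$.

In the solenoidal case, \eqref{eq:sol} shows that $\bb$ is a negative multiple of $\bx$, and that $2|\bb|=|\Sn\bu|$. Hence
\[
\bx\cdot\bu=0\qquad\text{and}\qquad E\bu=-c\,r^{p'-2}\,\bx\odot\bu .
\]
These formulas also hold a.e.\ on $\{\bu={\bm0}\}$. So the symmetric gradient of $e^{cr^{p'}/p'}\bu$ vanishes. This field is therefore a rigid motion $B\bx+{\bm b}$, and $\bx\cdot\bu=0$ forces ${\bm b}={\bm0}$.

In the curl-free case, \eqref{eq:cf} shows that $\bu=v\bx$ for a scalar $v\in W^{1,p}_\loc(\R^N\setminus\{{\bm0}\})$. Since $\nabla\bu$ is symmetric, $\nabla v$ is parallel to $\bx$, so $v$ is radial. The conditions above become $v'=-cr^{p'-1}v$.
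\end{proof}

\section{The case $p>\sqrt2$: a competitor in high dimensions}\label{sec:pol}
Here we prove the upper bound in Theorem \ref{thm:UP}(ii). Fix $p>1$. Write $\bx=(t,\by)\in\R\times\R^{N-1}$, $\rho=|\by|$ and $\lambda=N/p$. Define
\[
h=\exp\Big(-\lambda\Big(\frac{\rho^{p'}}{p'}+\frac{(p-1)t^2}2\Big)\Big),\qquad a(\rho)=\frac{p'}N\big(N-1-\lambda\rho^{p'}\big),\qquad\bu=(a\,h,\;t\,h\,\by).
\]
Since $\lambda(p-1)=N/p'$, the field $\bu$ is solenoidal. Note that $a(1)=1-p'/N$, and that $a'=-k\rho^{p'-1}$ with $k=p'(p'-1)$. In cylindrical coordinates the nonzero entries of $E=E\bu$ are
\begin{gather*}
E_{tt}=-\lambda(p-1)\,t\,a\,h,\qquad E_{\rho\rho}=t\,(1-\lambda\rho^{p'})\,h,\\
2E_{t\rho}=\big(a'-\lambda\rho^{p'-1}a+\rho-\lambda(p-1)t^2\rho\big)h,
\end{gather*}
together with $N-2$ angular diagonal entries equal to $th$.

Under the measure $h^pdx$, the variables $t$ and $\rho$ are independent. The first is a centered Gaussian of variance $1/(N(p-1))$. The second has density proportional to $\rho^{N-2}e^{-N\rho^{p'}/p'}$. Each integrand below is $h^p$ times a function bounded by a fixed power of $N+\rho+|t|$. Therefore the complement of
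\[
\Gamma=\big\{|\rho-1|\le N^{-2/5},\ |t|\le N^{-2/5}\big\}
\]
contributes a relative error $O(e^{-cN^{1/5}})$. On $\Gamma$ we have $a=1+O(N^{-2/5})$. With $\delta$ denoting terms that are $O(N^{-6/5})$ uniformly on $\Gamma$,
\begin{gather*}
|\bu|=ah\big(1+\tfrac12t^2+\delta\big),\qquad|\bx|=\rho\big(1+\tfrac12t^2+\delta\big),\\
|\Sn\bu|=\lambda\rho^{p'-1}ah\Big(1+\frac{k-1}\lambda+(p^2-p+1)t^2+\delta\Big).
\end{gather*}
In the last coefficient, $E_{t\rho}$, $E_{tt}$ and $E_{\rho\rho}$ contribute $p-1$, $(p-1)^2$ and $1$ respectively.

Let $\langle\cdot\rangle$ be the mean with respect to $|a|^ph^pdx$, and put $m=\langle\rho^{p'}\rangle$. Then $m\to1$ and $\langle t^2\rangle=1/(N(p-1))$. We insert the expansions in the quotient of \eqref{UP}. The $t^2$ terms coming from $|\bu|$ and $|\bx|$ cancel, and we obtain
\begin{align*}
C_{N,p}&\le\lambda m\Big(1+\frac{k-1}\lambda+\frac{p^2-p+1}{N(p-1)}+O(N^{-6/5})\Big)\\
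&=\lambda m+k+\frac1{p(p-1)}+o(1).
\end{align*}
The integral of $\dv_{\by}(|ah|^p\by)$ vanishes, so
\[
\lambda m=\frac{N-1}p+\Big\langle\frac{\rho a'}a\Big\rangle=\frac{N-1}p-k+o(1).
\]
Combining the last two formulas,
\begin{equation}\label{upper}
C_{N,p}\le\frac Np+\frac{2-p}{p(p-1)}+o(1)\qquad(N\to\infty).
\end{equation}
For $p=2$ this agrees with the asymptotics of the sharp constant in \eqref{Ham}.

\section{The Sobolev inequality: evaluation of $K_{N,p}$}\label{sec:Sob}
In this section and the next, $1\le p<N$ and
\[
q=\frac{p(N-1)}{N-p},\qquad\ell=\frac N{N-p}=1+\frac q{N-1}.
\]
Then $q=p^*-p^*/N$, and $(q-1)p'=p^*$ if $p>1$. Put
\[
d=\big(\det(I+q\Pi)\big)^{1/N}=\begin{cases}(1+q)^{1/N}&\text{(solenoidal case)},\\ \ell^{(N-1)/N}&\text{(curl-free case)}.\end{cases}
\]

\subsection{The transport map}
We use the following facts, due to Brenier \cite{Bre} and McCann \cite{Mc1,Mc2}. Let $\mu=f\,dx$ and $\nu=g\,dy$ be probability measures on $\R^N$. There is a convex function $\varphi:\R^N\to\R\cup\{+\infty\}$, with Legendre transform $\psi$, such that:
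\begin{itemize}
\item $\bX=\nabla\varphi$ pushes $\mu$ to $\nu$, and $\bY=\nabla\psi$ pushes $\nu$ to $\mu$;
\item $\mu$-a.e., $\bY(\bX(\bx))=\bx$ and the matrix $H=D^2\varphi$ is positive definite;
\item $\mu$-a.e., $H^{-1}=D^2\psi(\bX)$ and $f=g(\bX)\det H$.
\end{itemize}

For $p>1$, let $U$ be the multiple of $(1+|\by|^{p'})^{-(N-p)/p}$ with $U>0$ and $\|U\|_{p^*}=1$. Then $\|\nabla U\|_p=S_{N,p}$ and
\begin{equation}\label{gradU}
\nabla U^q=-c_0\,U^{p^*}|\by|^{p'-2}\by
\end{equation}
for some $c_0>0$. Since $|\nabla U|^p$ is proportional to $|\by|^{p'}U^{p^*}$, H\"older's inequality is an equality in
\begin{equation}\label{Uid}
N\int U^qdy=-\int\by\cdot\nabla U^qdy=q\,S_{N,p}\,L,\qquad L=\Big(\int|\by|^{p'}U^{p^*}dy\Big)^{1/p'}.
\end{equation}
For $p=1$, let $U=|\mathbb B|^{-(N-1)/N}\mathbf 1_{\mathbb B}$ and $L=1$. The identity $N\int U^qdy=qS_{N,p}L$ then still holds.

\subsection{The lower bound}
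\begin{theorem}\label{thm:lower}
Assume $q\le q_N$. Every solenoidal or curl-free field satisfies
\[
\|\Sn\bu\|_p\ge d\,S_{N,p}\|\bu\|_{p^*}.
\]
\end{theorem}

\begin{proof}
Normalize $\|\bu\|_{p^*}=1$. Lemma \ref{lem:key} applies in $\R^N$, and it gives $\dv A\in L^1$. Also $A\in L^{N/(N-1)}$. Let $\bX=\nabla\varphi$ be the transport map from $|\bu|^{p^*}dx$ to $U^{p^*}dy$. We claim that, with all $dx$ integrals taken over $\{\bu\ne{\bm0}\}$,
\begin{equation}\label{chain2}
\begin{aligned}
Nd\int U^qdy&=Nd\int|\bu|^q(\det H)^{1/N}dx\le\int A\cdot H\,dx\le-\int\bX\cdot\dv A\,dx\\
&\le q\int|\bX||\bu|^{q-1}|\Sn\bu|\,dx\le q\,L\,\|\Sn\bu\|_p .
\end{aligned}
\end{equation}
Together with \eqref{Uid}, this proves the theorem.

The equality in \eqref{chain2} follows from
\[\int U^qdy=\int U(\bX)^{-p^*/N}|\bu|^{p^*}dx\qquad\text{and}\qquad|\bu|^{p^*}=U(\bX)^{p^*}\det H.\]
The first inequality is $\tr(AH)\ge N(\det A\det H)^{1/N}$. The third is \eqref{key}. The last is H\"older's inequality, because $\int|\bX|^{p'}|\bu|^{p^*}dx=L^{p'}$ for $p>1$, while $|\bX|\le1$ for $p=1$. In particular $|\bX||\dv A|$ is integrable.

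It remains to justify the second inequality. For $R>0$ put
\[
\varphi_R(\bx)=\sup_{|\by|\le R}\big(\bx\cdot\by-\psi(\by)\big).
\]
This function is convex and $R$-Lipschitz, and it coincides with $\varphi$ on $\{|\bX|\le R\}$. The gradients and Alexandrov Hessians of the two functions therefore agree a.e.\ on that set. It follows that $|\nabla\varphi_R|\le|\bX|$ a.e.\ on $\{\bu\ne{\bm0}\}$. By Lemma \ref{lem:ibp}(b),
\[
\int_{\{|\bX|\le R\}}A\cdot H\,dx\le-\int\nabla\varphi_R\cdot\dv A\,dx .
\]
Let $R\to\infty$, using monotone convergence on the left and dominated convergence on the right.
\end{proof}

\subsection{Sharpness for curl-free fields}\label{subsec:sharp}
Let $p>1$, and regard $U$ as a function of the radius. Put $\bu=v(r)\bx$ with $v(r)=U(r^\ell)$. As in Section \ref{sec:UP}, $|\Sn\bu|=r|v'|$. We have $p^*+N=N\ell$ and $N/\ell=N-p$, so the substitution $s=r^\ell$ gives
\[
\int|\bu|^{p^*}dx=\frac1\ell\int U^{p^*}dy,\qquad\int|\Sn\bu|^pdx=\ell^{p-1}\int|\nabla U|^pdy .
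\]
Hence
\[
\frac{\|\Sn\bu\|_p}{\|\bu\|_{p^*}}=\ell^{1-\frac1p+\frac1{p^*}}S_{N,p}=d\,S_{N,p}.
\]
Translations, dilations and constant multiples of this field give the family \eqref{ext:sob}.

Let $p=1$. By mollification, Theorem \ref{thm:lower} extends to fields in $L^{N/(N-1)}$ for which $\Sn\bu$ is a finite measure. For $\bu=\mathbf 1_{\mathbb B}\,\bx$, the total variation of $\Sn\bu$ is $N|\mathbb B|$, and
\[\|\bu\|_{N/(N-1)}=(|\mathbb B|/\ell)^{(N-1)/N}.\]
The quotient is again $d\,S_{N,1}$. The mollifications of this field show that the constant is also the best one for smooth fields.

\section{The equality case of the Sobolev inequality}\label{sec:eq}
\begin{prop}\label{prop:eq}
Let $p>1$ and $q<q_N$. If a nonzero curl-free field gives equality in Theorem \ref{thm:lower}, then it is of the form \eqref{ext:sob}.
\end{prop}

\begin{proof}
Normalize $\|\bu\|_{p^*}=1$. Every step of \eqref{chain2} is then an equality. Put $w=|\bu|^{p^*}/U(\bX)^{p^*}=\det H$.

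{\it Step 1: pointwise consequences.} The following statements hold a.e.\ on $\{\bu\ne{\bm0}\}$. Equality in the first inequality means $(I+q\Pi)H=d\,w^{1/N}I$, that is,
\begin{equation}\label{AH}
A=d\,w\,U(\bX)^qH^{-1}.
\end{equation}
Equality in the last two inequalities gives $\dv A=-c\,|\bu|^{p^*}|\bX|^{p'-2}\bX$ with a constant $c>0$. Compare $-\int\bX\cdot\dv A\,dx=Nd\int U^qdy$ with \eqref{gradU} and \eqref{Uid}. This shows that $c=d\,c_0$, so
\begin{equation}\label{divAH}
\dv A=d\,w\,(\nabla U^q)(\bX).
\end{equation}
Equality also holds in \eqref{key}, so by \eqref{eq:cf} the vector $\dv A$ is parallel to $\be$. Hence $\be=\pm\bX/|\bX|$. Since $I+q\Pi=\ell I-(\ell-1)\be\otimes\be$, formula \eqref{AH} yields
\begin{equation}\label{Hpsi}
D^2\psi(\by)=m(\by)\Big(\ell I-(\ell-1)\frac{\by\otimes\by}{|\by|^2}\Big)\qquad\text{for a.e. }\by\in\R^N,
\end{equation}
with a scalar $m(\by)>0$. Here $\psi$ is finite on all of $\R^N$, because $U>0$.

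{\it Step 2: the Hessian of $\psi$ has no singular part.} Let $\chi(\bx)=\sqrt{1+|\bx|^2}$. By Lemma \ref{lem:ibp}(a),
\[\int A\cdot D^2\chi\,dx=-\int\nabla\chi\cdot\dv A\,dx.\]
Insert \eqref{AH} and \eqref{divAH}, and change variables by $\bx=\bY(\by)$. This gives
\begin{equation}\label{star}
\int U^q\,D^2\chi(\bY)\cdot D^2\psi\,dy=-\int\nabla\chi(\bY)\cdot\nabla U^qdy<\infty .
\end{equation}

Write the distributional Hessian of $\psi$ as $D^2\psi\,dy+\sigma$, where $\sigma$ is a nonnegative singular matrix measure. Let $\eta_\varepsilon$ be a standard mollifier and put $\bY_\varepsilon=\eta_\varepsilon*\bY$. Apply Lemma \ref{lem:ibp}(a) with $M=U^qI$ and ${\bm V}=\nabla\chi(\bY_\varepsilon)$:
\[
\int U^q\,D^2\chi(\bY_\varepsilon)\cdot\big(\eta_\varepsilon*D^2\psi+\eta_\varepsilon*\sigma\big)dy=-\int\nabla\chi(\bY_\varepsilon)\cdot\nabla U^qdy .
\]
As $\varepsilon\to0$, the right-hand side tends to that of \eqref{star}. By Fatou's lemma, the lower limit of the term containing $D^2\psi$ is at least the left-hand side of \eqref{star}. So the nonnegative term containing $\sigma$ tends to $0$.

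On any fixed ball, $\bY_\varepsilon$ is bounded uniformly in $\varepsilon$. Hence $U^qD^2\chi(\bY_\varepsilon)$ is bounded below there by a fixed positive multiple of $I$. It follows that $\tr\sigma=0$, so $\sigma=0$ and $\bY\in W^{1,1}_\loc$.

{\it Step 3: integration.} Put ${\bm T}({\bm z})=|{\bm z}|^{\ell-1}{\bm z}$ and ${\bm Z}=\bY\circ{\bm T}$. The matrix $\nabla{\bm T}$ has the eigenvalue $\ell|{\bm z}|^{\ell-1}$ in the radial direction, and $|{\bm z}|^{\ell-1}$ in the others. By \eqref{Hpsi}, $\nabla{\bm Z}=\theta I$ in $\R^N\setminus\{{\bm0}\}$ for a positive scalar function $\theta$.

Given $k$, choose $j\ne k$. In the sense of distributions, $\partial_k\theta=\partial_j\partial_kZ_j=0$. So $\theta$ is constant and ${\bm Z}=\bx_0+\theta{\bm z}$.

After a translation and a dilation of $\bu$, we may thus assume $\bY={\bm T}^{-1}$. Since $\bY$ pushes $U^{p^*}dy$ to $|\bu|^{p^*}dx$, we have
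\[
|\bu|^{p^*}=U(r^\ell)^{p^*}\det\nabla{\bm T}=\ell\,r^{p^*}U(r^\ell)^{p^*}\qquad\text{a.e.}
\]
By Step 1, $\bu=\pm\ell^{1/p^*}U(r^\ell)\,\bx$ a.e. The sign is a $W^{1,1}_\loc$ function on the connected set $\R^N\setminus\{{\bm0}\}$ with values $\pm1$, so it is constant.
\end{proof}

\section{Conclusion}\label{sec:concl}
Theorem \ref{thm:pq} with $q=p$, together with Proposition \ref{prop:uniq}, gives Theorems \ref{thm:UP}(i) and \ref{thm:cf}(i).

The bound in Theorem \ref{thm:UP}(ii) is \eqref{upper}. The number $\frac{2-p}{p(p-1)}$ is less than $1$ exactly when $p>\sqrt2$, while $\sqrt{2N/(N-1)}>\sqrt2$ for all $N$. This gives the last assertion of that theorem.

For the exponent $q$ of Section \ref{sec:Sob} we have $N+q-2=(N-1)\ell-1$. So in the curl-free case $q\le q_N$ is equivalent to $p\le p_N$, and likewise for the strict inequalities. Theorem \ref{thm:cf}(ii) now follows from Theorem \ref{thm:lower}, Section \ref{subsec:sharp} and Proposition \ref{prop:eq}.

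Finally let $N=2$. Then $\kappa=\sqrt2$ in both cases, and
\[
|\Sn\bu|=\big|(\partial_1+i\partial_2)(u_1+iu_2)\big| .
\]
The map $\bu\mapsto\bu^\perp$ exchanges solenoidal and curl-free fields, and it multiplies $u_1+iu_2$ by $i$. It therefore preserves $|\bu|$ and $|\Sn\bu|$. Since $p_2=4/3$, Theorem \ref{thm:plane} follows from Theorem \ref{thm:cf}(ii) and Section \ref{subsec:sharp}. All three theorems are proved.

The next statement shows that the radial fields cannot be extremal for all $p$.

\begin{prop}\label{prop:fail}
For $p<N$ sufficiently close to $N$, the best constant $K_{N,p}$ for curl-free fields is smaller than $\ell^{(N-1)/N}S_{N,p}$. In particular, \eqref{plane} fails for $p$ close to $2$.
\end{prop}

\begin{proof}
Define the curl-free field $\bu=\nabla\partial_1\Delta^{-1}U$ by means of Riesz transforms. For $3/2\le p<N$, the Calder\'on--Zygmund inequality gives $\|\Sn\bu\|_p\le C\|\nabla U\|_p$, with $C$ depending only on $N$. The spherical mean of $u_1=\partial_1^2\Delta^{-1}U$ is $U/N$, so $\|\bu\|_{p^*}\ge1/N$. Thus $K_{N,p}\le CN\,S_{N,p}$, whereas $\ell\to\infty$ as $p\to N$.
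\end{proof}

We close with what is not settled here.
\begin{itemize}
\item The exact value of $p$ at which the explicit fields cease to be extremal is not determined for a fixed $N$. For solenoidal fields in $\R^3$, the formula $C_{3,p}=(3+p)/p$ holds for $1<p\le\sqrt3$ by Theorem \ref{thm:UP}, and for $p=2$ by \eqref{Ham}. We expect it to hold in between, but have no proof.
\item For solenoidal fields with $N\ge3$, Theorem \ref{thm:lower} gives $K_{N,p}\ge(1+q)^{1/N}S_{N,p}$ whenever $q=\frac{p(N-1)}{N-p}\le\sqrt{2N/(N-1)}$. We do not claim that this bound is sharp.
\item For $p\ne2$, replacing $\|\Sn\bu\|_p$ by $\|\nabla\bu\|_p$ leads to different extremal problems, which we have not treated.
\end{itemize}

\end{document}
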